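\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Sim}{\mathcal S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}

\title{The Clifford torus, the Veronese surface and the equilateral torus
uniquely minimize tangent-point energies of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
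We identify the minimizers of the tangent-point energy $\TP_q$ at fixed area in
three nontrivial topological classes, for every sufficiently large finite $q$.
Among surfaces of positive genus lying in a round three-sphere, the unique
minimizer is the Clifford torus. This is the tangent-point analogue of the
Willmore conjecture. Among all closed surfaces in $\R^n$, $n\ge5$, that are not
topological spheres, it is the Veronese surface. Among tori in $\R^n$, $n\ge6$,
it is the equilateral flat torus. The threshold for $q$ is not explicit.
\end{abstract}

\section{Introduction}

By a \emph{closed surface} we mean a compact, connected, embedded
two-dimensional $C^1$-submanifold $\Sigma\subset\R^n$ without boundary. Its area
is $|\Sigma|$, and $P_x$, $P_x^\perp$ are the orthogonal projections onto its
tangent and normal spaces at $x$.

\begin{defn}[Tangent-point energy]
For distinct $x,y\in\Sigma$ and $q\ge1$ put
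\[
k_\Sigma(x,y):=\frac{2\,|P_x^\perp(y-x)|}{|y-x|^2},\qquad
\TP_q(\Sigma):=\int_\Sigma\int_\Sigma k_\Sigma^q\,d\mathcal H^2\,d\mathcal H^2 .
\]
The scale-invariant form of this energy is
\[
\T_q(\Sigma):=\left(\frac{\TP_q(\Sigma)}{|\Sigma|^{(4-q)/2}}\right)^{2/q}
=|\Sigma|\left(\frac{\TP_q(\Sigma)}{|\Sigma|^2}\right)^{2/q}.
\]
\end{defn}

The number $1/k_\Sigma(x,y)$ is the radius of the two-sphere that touches
$\Sigma$ at $x$ and contains $y$. Round spheres have $\T_q=4\pi$. For $q>4$ a
bound on the energy prevents self-contact and gives uniform
$C^{1,\alpha}$-estimates, as shown by Strzelecki and von der Mosel \cite{SM13}.
The surfaces of finite energy were characterized by Blatt \cite{Bl}.
Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM} then proved that $\TP_q$
attains its minimum in each isotopy class under an area bound. The energy thus
selects optimal shapes for each topological type, and one would like to know
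what they are.

The known answers concern the problem without topological constraint. Circles
are optimal among closed curves; see \cite{DD} and the references there. Dohmen
and von der Mosel \cite{DM} showed that round spheres are optimal among closed
hypersurfaces; for $\Sigma\subset\R^3$ their result reads $\T_q(\Sigma)\ge4\pi$
for $q\ge2$. As far as we know, no minimizer of $\TP_q$ with finite $q$ has been
identified in any nontrivial topological class.

\medskip
{\bf Main Results.}
We identify three such minimizers. They are the \emph{Clifford torus}, the
\emph{Veronese surface} and the \emph{equilateral torus},
\begin{align*}
\bC&:=\{(e^{i\theta_1},e^{i\theta_2})\}\subset\C^2=\R^4,\\
\bV&:=\{\sqrt2\,(aa^T-\tfrac13I):a\in\mathbb S^2\}\subset\R^5,\\
\bE&:=\{\tfrac1{\sqrt2}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}):
\theta_1+\theta_2+\theta_3=0\}\subset\C^3=\R^6 .
\end{align*}
Here $\R^5$ is the space of traceless symmetric $3\times3$ matrices with the
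Frobenius norm. Their areas are $4\pi^2$, $8\pi$ and $2\sqrt3\,\pi^2$. Two
surfaces are \emph{similar} if they differ by an isometry of $\R^n$ and a
dilation.

\begin{thm}[Surfaces in the three-sphere]\label{thm:C}
There is $q_0<\infty$ with the following property. If $q\ge q_0$ and $\Sigma$ is
a closed surface of positive genus contained in a round three-sphere of $\R^4$,
then
\[
\T_q(\Sigma)\ge\T_q(\bC),
\]
with equality if and only if $\Sigma$ is similar to $\bC$.
\end{thm}

In the other two theorems the surface is free to move in Euclidean space.

\begin{thm}[Surfaces other than spheres]\label{thm:V}
For each $n\ge5$ there is $q_0(n)<\infty$ with the following property. If
$q\ge q_0(n)$ and $\Sigma\subset\R^n$ is a closed surface not homeomorphic to
$\mathbb S^2$, then
\[
\T_q(\Sigma)\ge\T_q(\bV)=8\pi,
\]
with equality if and only if $\Sigma$ is similar to $\bV$.
\end{thm}

\begin{thm}[Tori]\label{thm:E}
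For each $n\ge6$ there is $q_0(n)<\infty$ with the following property. If
$q\ge q_0(n)$ and $\Sigma\subset\R^n$ is a closed surface homeomorphic to a
torus, then
\[
\T_q(\Sigma)\ge\T_q(\bE),
\]
with equality if and only if $\Sigma$ is similar to $\bE$.
\end{thm}

The values $\T_q(\bC)$ and $\T_q(\bE)$ are given by explicit integrals, see
\eqref{eq:k}, and they increase to $4\pi^2$ and $2\sqrt3\,\pi^2$ as
$q\to\infty$. Our thresholds come from compactness arguments, and we have no
upper bound for them. Some restriction beyond $q>4$ is necessary: for $q<6$ the
Veronese surface is not even a local minimizer (Remark~\ref{rmk:six}).

These results have counterparts for the Willmore energy
$W(\Sigma)=\int_\Sigma|\mathbf H|^2$, where $\mathbf H$ is half the trace of the
second fundamental form. For $\Sigma\subset\mathbb S^3$ one has $W=\int(1+H^2)$,
with $H$ the mean curvature in $\mathbb S^3$. Likewise $k_\Sigma^2=1+H(x,y)^2$,
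with $H(x,y)$ the mean curvature of the tangent sphere. So Theorem~\ref{thm:C}
is a non-local version of the Willmore conjecture, proved by Marques and Neves
\cite{MN}. Theorem~\ref{thm:V} corresponds to the inequality $W\ge6\pi$ of Li and
Yau \cite{LY} for projective planes. The analogy ends at Theorem~\ref{thm:E}: in
high codimension the Clifford torus is beaten, although $W(\bC)<W(\bE)$.

For links, exact minimizers are known for the M\"obius cross energy \cite{AMN}
and, in some classes, for ropelength \cite{CKS}. Veronese embeddings and flat
tori are also extremal in Gromov's problem of minimizing the largest normal
curvature inside a ball; see Petrunin \cite{Pe1,Pe2}, and Chodosh and Li
\cite{CL} for further cases.

\medskip
{\bf Strategy.}
As $q\to\infty$, the problem turns into that of minimizing area at given
thickness, studied for surfaces in \cite{SM06}. In our three classes this limit
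problem can be solved quickly with classical systolic and Willmore-type
inequalities. By \cite{KSM}, minimizers of $\T_q$ then converge in $C^1$ to the
model surface $M\in\{\bC,\bV,\bE\}$.

The main work is to show that they \emph{equal} $M$ for finite $q$. The scheme of
compactness followed by a local estimate is familiar from non-local
isoperimetric problems \cite{KM}. Here we need local minimality in a
$C^1$-neighbourhood that does not depend on $q$. Expanding $k_\Sigma^q$ directly
would require $k_\Sigma$ to be within $O(1/q)$ of $k_M$, whereas $k_\Sigma$ need
not even be bounded in such a neighbourhood.

We therefore absorb $k_M^q$ into a probability measure $\mu_q$ on $M\times M$. By
convexity, the rest of the integrand is bounded below by an expression of fixed
degree. In this expression any first-order increase of $k_\Sigma$ carries a
penalty, which we may take as large as we like when $q$ is large. The measures
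$\mu_q$ converge to a measure on pairs of points that lie on a common unit circle
in $M$. A compactness argument reduces the question to the sign of one quadratic
form, on those variations that escape the penalty along all these circles. For
$\bE$ such variations form an infinite-dimensional space already in $\R^6$, and
we determine the sign by Fourier analysis.

\medskip
{\bf Structure of the paper.}
Section~\ref{sec:pre} collects the results we quote and the basic properties of
the models. Section~\ref{sec:thick} solves the limit problem.
Section~\ref{sec:local} proves a criterion for local minimality that is uniform
in $q$. In Section~\ref{sec:main} we verify it for the three models and prove the
theorems. Two elementary lemmas are deferred to the Appendix.

\section{Preliminaries}\label{sec:pre}

We call a closed surface \emph{thick} if $k_\Sigma\le1$. By
\cite[Theorem~4.18]{Fe} this means that its reach is at least $1$. A thick
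surface is of class $C^{1,1}$, and the nearest point projection retracts its open
$1$-neighbourhood onto it.

We use the following consequence of the Regularity Theorem and Theorems~2--4 in
\cite{KSM}. The diameter bound assumed there follows from connectedness, the area
bound and the uniform size of the graph patches.

\begin{prop}[Compactness]\label{prop:cpt}
Let $\Sigma_i\subset\R^n$ be closed surfaces through the origin with $|\Sigma_i|$
and $\TP_5(\Sigma_i)$ bounded. Then the $\Sigma_i$ are of class $C^{1,1/5}$, and a
subsequence converges in $C^1$, locally as single graphs, to a closed surface
$\Sigma$. Along this subsequence $\Sigma_i$ is eventually diffeomorphic to
$\Sigma$, and $\TP_s(\Sigma)\le\liminf\TP_s(\Sigma_i)$ for every $s>4$.
\end{prop}

Let $\sys$ denote the least length of a noncontractible loop in $\Sigma$. Every
torus is conformal to $\C/(\mathbb Z+\tau\mathbb Z)$ with $|\tau|\ge1$ and
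$|\mathrm{Re}\,\tau|\le\frac12$. We write $h:=\mathrm{Im}\,\tau\ge\sqrt3/2$.

\begin{prop}[Classical inequalities]\label{prop:cl}
Let $\Sigma\subset\R^n$ be a closed $C^{1,1}$-surface.
\begin{enumerate}[\rm(i)]
\item {\rm(Pu \cite{Pu})} For a projective plane, $|\Sigma|\ge\frac2\pi\sys^2$.
Equality implies that $\Sigma$ is $C^1$-isometric to a round projective plane.
\item {\rm(Loewner, see \cite{Pu})} For a torus, $|\Sigma|\ge h\sys^2$. Equality
implies that $\Sigma$ is $C^1$-isometric to a flat torus.
\item {\rm(Gromov \cite[5.2.B]{Gr})} If $\pi_1(\Sigma)$ is infinite, then
$|\Sigma|\ge\frac34\sys^2$.
\item {\rm(Li--Yau \cite{LY})} For a torus, $W(\Sigma)\ge2\pi^2/h$.
\item {\rm(Marques--Neves \cite[Theorem~A]{MN})} If $\Sigma$ has positive genus
and lies in a round three-sphere or in $\R^3$, then $W(\Sigma)\ge2\pi^2$.
\end{enumerate}
\end{prop}

Part (iv) is the inequality $2W\ge\lambda_1\cdot\mathrm{area}$ for the flat metric
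in the conformal class. The low regularity causes no difficulty. The induced
metric is Lipschitz, so uniformization gives a conformal $C^1$-parametrization
with continuous conformal factor. The averaging proofs of (i) and (ii) then apply
unchanged, and equality forces this factor to be constant. Parts (iii)--(v) and
the Gauss--Bonnet formula follow by smooth approximation in $C^1\cap W^{2,2}$.

The next lemma uses the standard argument for Gehring's link problem; compare
\cite{CKS}.

\begin{lem}\label{lem:sys}
A noncontractible loop $\gamma$ in a thick surface has length at least $2\pi$. If
it has length $2\pi$ and is a regular $C^1$-curve, it is a unit circle.
\end{lem}

\begin{proof}
The convex hull of $\gamma$ contains a point $o$ with $\dist(o,\gamma)\ge1$.
Otherwise we could contract $\gamma$ in its convex hull and project the
contraction to the surface. The radial projection of $\gamma$ to the unit sphere
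about $o$ lies in no open hemisphere, and it is no longer than $\gamma$. By
Lemma~\ref{lem:hemi} its length is at least $2\pi$. In the case of equality,
$\gamma$ lies on that sphere and consists of two great semicircles. Since it has
no corners, it is a great circle.
\end{proof}

From now on $M$ is one of $\bC\subset\R^4$, $\bV\subset\R^n$, $\bE\subset\R^n$. We
write $k:=k_M$, and $\Gamma\subset O(n)$ is the group of orthogonal maps
preserving $M$. It has three properties:
\begin{equation}\label{eq:sym}
\begin{minipage}{0.85\textwidth}
$\Gamma$ is transitive on $M$; the stabilizer of $x$ acts irreducibly on $T_xM$;
every $\Gamma$-invariant normal field is a multiple of the position vector $x$.
\end{minipage}
\end{equation}
For $\bV$ this follows from the action of $SO(3)$. For the tori it follows from
the translations in $\theta$, the permutations of coordinates and complex
conjugation, which for $\bC$ may be applied to each coordinate separately.
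Directions orthogonal to the span of $M$ are removed by a reflection.

By the \emph{circles of $M$} we mean the images of great circles if $M=\bV$, and
the curves on which one $\theta_j$ is constant if $M$ is a torus. Each of them is
a unit circle in $\R^n$ and a noncontractible closed geodesic of $M$. Hence
$k(x,y)=1$ whenever $x$ and $y$ lie on a common circle of $M$. In particular
$k_\bV\equiv1$.

On the tori, let $\theta$ be the difference of the coordinates of $y$ and $x$, and
put $a_j:=2|\sin(\theta_j/2)|$. Then
\begin{equation}\label{eq:k}
k_\bC^2=1-\frac{2a_1^2a_2^2}{(a_1^2+a_2^2)^2},\qquad
k_\bE^2=1-\frac{(a_1a_2a_3)^2}{3\,(a_1^2+a_2^2+a_3^2)^2}.
\end{equation}
Indeed, on $\bC$ we have $|y-x|^2=\sum a_j^2$ and
$|P_x^\perp(y-x)|^2=\frac14\sum a_j^4$. On $\bE$ we have
$|y-x|^2=\frac12\sum a_j^2$ and
$|P_x^\perp(y-x)|^2=\frac18\sum a_j^4+\frac16(\sum\sin\theta_j)^2$. There the
$a_j$ are the sides of a triangle inscribed in the unit circle, and the usual
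formulas for its area give
\[
4\Big(\sum\sin\theta_j\Big)^2=(a_1a_2a_3)^2=\Big(\sum a_j^2\Big)^2-2\sum a_j^4 .
\]
Thus $\frac12\le k^2\le1$ on all three models, and they are thick.

For $q<\infty$ define the $\Gamma$-invariant probability measure
\[
d\mu_q:=\TP_q(M)^{-1}\,k(x,y)^q\,d\mathcal H^2(x)\,d\mathcal H^2(y)
\qquad\text{on }M\times M .
\]
Let $\mu_\infty$ be the law of $(\gamma(0),\gamma(t))$. Here $\gamma$ is a
unit-speed circle of $M$ whose initial point and admissible initial direction are
chosen uniformly, and $t\in(0,2\pi)$ is independent of $\gamma$ with density
\[
\varrho(t):=\tfrac14\sin\tfrac t2\quad\text{for }\bC,\bV,\qquad\qquad
\varrho(t):=\tfrac1{2\pi}\quad\text{for }\bE .
\]

\begin{lem}\label{lem:mu}
As $q\to\infty$, we have $\int F\,d\mu_q\to\int F\,d\mu_\infty$ for every bounded
function $F$ on $M\times M$ that is continuous off the diagonal.
\end{lem}

\begin{proof}
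On $\bV$, polar coordinates show that $\mu_q=\mu_\infty$.

On $\bE$, consider the region where $a_3$ is the smallest of the $a_j$. The
triangle inequality gives $\frac12\le a_1/a_2\le2$ there, so $1-k^2\ge c\,a_3^2$
for some $c>0$. Use the coordinates $\theta_1=t$ and
$\theta_3=\sigma/\sqrt q\in(-\pi,\pi)$. Then $k^q\le e^{-c'\sigma^2}$, and
$k^q\to e^{-\sigma^2/24}$ for fixed $(t,\sigma)$. This limit does not depend on
$t$. The claim follows by dominated convergence and the symmetry between the three
regions.

On $\bC$, in the region $a_2\le a_1$ we have $1-k^2\ge a_2^2/8$. With
$\theta_1=t$ and $\theta_2=\sigma/\sqrt q$ we get $k^q\to e^{-\sigma^2/a_1^2}$.
The integral of this limit over $\sigma$ is proportional to $\sin(t/2)$, and we
conclude in the same way.
\end{proof}

On $\bE$ we take indices modulo $3$. The circles are the orbits of the unit vector
fields $\partial_j:=\partial/\partial\theta_{j+1}-\partial/\partial\theta_{j+2}$.
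A character $\chi$ of this torus satisfies $\partial_j\chi=im_j\chi$. We label it
by its \emph{frequency} $(m_1,m_2,m_3)\in\mathbb Z^3$, where $m_1+m_2+m_3=0$. The
characters with all $|m_j|\le1$ are $1$ and $e^{\pm i\theta_j}$. They span the
restrictions to $\bE$ of affine functions.

\section{Sharp area bounds for thick surfaces}\label{sec:thick}

\begin{prop}\label{prop:thick}
Let $\Sigma\subset\R^n$ be thick. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $M=\bC$, and $\Sigma$ has positive genus and lies in a round three-sphere or
a hyperplane of $\R^4$;
\item $M=\bV$, and $\Sigma$ is not homeomorphic to $\mathbb S^2$;
\item $M=\bE$, and $\Sigma$ is a torus.
\end{enumerate}
Then $|\Sigma|\ge|M|$, with equality only if $\Sigma$ is congruent to $M$.
\end{prop}

\begin{proof}
In each case $\sys\ge2\pi$ by Lemma~\ref{lem:sys}, and we apply
Proposition~\ref{prop:cl}.

(i) Let $c\ge0$ be the inverse radius of the sphere or hyperplane. Let
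$\kappa_1,\kappa_2$ be the principal curvatures of $\Sigma$ within it. Thickness
gives $c^2+\kappa_j^2\le1$ almost everywhere. By Gauss--Bonnet, if $\Sigma$ has
genus $g$,
\begin{equation}\label{eq:AW}
|\Sigma|\ge\int_\Sigma\Big(c^2+\frac{\kappa_1^2+\kappa_2^2}2\Big)
=2W(\Sigma)+4\pi(g-1).
\end{equation}
For $g\ge2$ this exceeds $4\pi^2$ by the theorem of Marques and Neves. For $g=1$
the inequalities of Loewner and Li--Yau give $|\Sigma|\ge4\pi^2\max\{h,1/h\}$.

Suppose $|\Sigma|=4\pi^2$. Then $g=h=1$ and \eqref{eq:AW} is an equality. Moreover
$\Sigma$ has an isometric parametrization $F$ by a flat torus with first
eigenvalue $1$. As $\Delta F=2\mathbf H$ weakly,
\[
4W(\Sigma)=\int|\Delta F|^2\ge\int|DF|^2=2|\Sigma|=4W(\Sigma).
\]
So up to constants the components of $F$ are first eigenfunctions, and $\Sigma$ is
smooth. Flatness gives $\kappa_1\kappa_2=-c^2$, while $\kappa_j^2=1-c^2$. Hence
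$c=1/\sqrt2$ and the principal curvatures are the constants $\pm1/\sqrt2$. This
characterizes the Clifford torus.

(ii) If $\Sigma$ is not a projective plane, Gromov's inequality gives
$|\Sigma|\ge3\pi^2>8\pi$. Otherwise Pu's inequality gives $|\Sigma|\ge8\pi$. In the
case of equality there is a $C^1$-isometry $F:\bV\to\Sigma$. By
Lemma~\ref{lem:sys} it maps the circles of $\bV$ to unit circles. Any two points
of $\bV$ lie on one of its circles, so $F$ preserves Euclidean distances.

(iii) Loewner's inequality gives $|\Sigma|\ge2\sqrt3\,\pi^2$. In the case of
equality there is a $C^1$-isometry $F:\bE\to\Sigma$, which again maps the circles
of $\bE$ to unit circles. Hence $F$ contains only frequencies with all
$|m_j|\le1$. After a translation it is the restriction of a real linear map
$L:\C^3\to\R^n$.

The quadratic form $B=|L\cdot|^2-|\cdot|^2$ vanishes on the tangent vectors of the
circles. These include all $(z_1,z_2,0)$ with $|z_1|=|z_2|$ and their
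permutations. Changing the sign of one coordinate shows that $B=\sum B_j(z_j)$. It
follows that $B_i(z)=-B_j(z')$ for $i\ne j$ and $|z|=|z'|$. Since there are three
indices, $B=0$. So $L$ is isometric.
\end{proof}

\section{Local minimality, uniformly in the exponent}\label{sec:local}

In this section $u$ is a normal field on $M$ of class $C^{1,\alpha}$ for some
$\alpha>0$, and $Du(x):T_xM\to\R^n$ is its differential. A bar denotes the mean
over $M$. The norms $\|\cdot\|_2$ and $\|\cdot\|_{H^1}$ refer to normalized area.
Constants $C$ depend only on $M$ and $n$, and never on $q$.

\subsection{Expansion of the integrand}

For distinct $x,y\in M$ put $r:=|y-x|$, $\omega:=(y-x)/r$, $\xi:=P_x(y-x)$ and
\[
\mathbf k:=\frac{2P_x^\perp(y-x)}{r^2},\qquad
b:=\frac{u(y)-u(x)}r,\qquad
G:=\frac{2\,(u(y)-u(x)-Du(x)\xi)}{r^2}.
\]
We also set
\[
\Xi_0:=|b|+|Du(x)|+|Du(y)|+\|Du\|_2,\qquad \Xi:=\Xi_0+|G| .
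\]
Note that $\Xi_0\le C\|u\|_{C^1}$. There is no such bound for $G$.

If $\|u\|_{C^1}$ is small, $M_u:=\{x+u(x):x\in M\}$ is a closed surface. Its area
element is $J=1+J_1+J_2+O(|Du|^3)$, where
\begin{equation}\label{eq:J}
J_1=\operatorname{tr}(P_xDu)=-2\langle\mathbf H,u\rangle,\qquad
J_2=\tfrac12|P_x^\perp Du|^2+\det(P_xDu).
\end{equation}
Let $P_u^\perp$ be the normal projection of $M_u$ at $x+u(x)$. It depends smoothly
on $Du(x)$ and annihilates $\xi+Du(x)\xi$. Therefore
\begin{equation}\label{eq:ku}
k_u:=k_{M_u}\big(x+u(x),y+u(y)\big)
=\frac{|P_u^\perp(\mathbf k+G)|}{|\omega+b|^2}.
\end{equation}
Put $\Psi_u:=\bar J\,k_u^2/k^2$, and define functions $\Lambda u$ and
$\mathcal Qu$ of $(x,y)$ by the pointwise expansion
\[
\Psi_{\eps u}=1+\eps\,\Lambda u+\eps^2\,\mathcal Qu+O(\eps^3).
\]
From \eqref{eq:J} and \eqref{eq:ku},
\begin{equation}\label{eq:LQ}
\Lambda u=\bar J_1+\frac{2\langle\mathbf k,G\rangle}{k^2}-4\langle\omega,b\rangle,
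\qquad
\Big|\mathcal Qu-\frac{|P_x^\perp G|^2}{k^2}\Big|\le C\,\Xi_0\,\Xi .
\end{equation}
Finally let
\[
Q_q(u):=\int\mathcal Qu\,d\mu_q,\qquad
[u]_q^2:=\int|G|^2\,d\mu_q+\|u\|_{H^1}^2 .
\]
For $q<\infty$ these are finite, because $G=O(r^{\alpha-1})$. For smooth $u$ we
have $|G|\le C\|u\|_{C^2}$. In that case $q=\infty$ is allowed too, and
Lemma~\ref{lem:mu} applies to $|\Lambda u|$ and $\mathcal Qu$.

\begin{lem}\label{lem:est}
For $q<\infty$ and $\delta>0$ put
$K_q(\delta):=\int_{\{r>\delta\}}|\xi|^2r^{-4}\,d\mu_q$. Then
\begin{enumerate}[\rm(i)]
\item $\int\Xi_0^2\,d\mu_q\le C\|Du\|_2^2$;
\item $\int\Lambda u\,d\mu_q=0$;
\item $Q_q(u)\ge\frac12[u]_q^2-C\|u\|_{H^1}^2$;
\item $K_q(\delta)\,\|Du\|_2^2\le[u]_q^2+C\delta^{-4}\|u\|_2^2$;
\item $\liminf_{q\to\infty}K_q(\delta)\to\infty$ as $\delta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both marginals of $\mu_q$ are uniform, so only $b$ needs attention. Join $x$
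to $y$ by a path of length at most $Cr$, and integrate $|Du|^2$ over its images
under $\Gamma$. By transitivity, the mean of $|u(gy)-u(gx)|^2$ over $g\in\Gamma$
is at most $Cr^2\|Du\|_2^2$. Now use the invariance of $\mu_q$.

(ii) This is symmetric criticality. The integral is a $\Gamma$-invariant linear
functional of $u$, so we may replace $u$ by its average over $\Gamma$. By
\eqref{eq:sym} the average is a multiple of $x$. It generates dilations, for which
$\Psi\equiv1$.

(iii) As $u$ is normal, $P_xDu(x)\xi=-(D_\xi P)u(x)$ and
\[
P_xu(y)=(P_x-P_y)u(y)=-(D_\xi P)u(y)+O(r^2|u(y)|).
\]
Hence $|P_xG|\le C(|b|+|u(y)|)$. The claim follows from \eqref{eq:LQ}, $k\le1$,
part (i) and Young's inequality.

(iv) Where $r>\delta$ we have
\[
4r^{-4}|Du(x)\xi|^2\le2|G|^2+C\delta^{-4}(|u(x)|^2+|u(y)|^2).
\]
By transitivity and irreducibility in \eqref{eq:sym}, the left side integrates
over $\{r>\delta\}$ to $2K_q(\delta)\|Du\|_2^2$.

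(v) Along a circle, $|\xi|=|\sin t|$ and $r=2\sin(t/2)$. So
$\int|\xi|^2r^{-4}d\mu_\infty=\infty$ for both densities $\varrho$. Apply
Lemma~\ref{lem:mu} to continuous truncations of the integrand.
\end{proof}

\subsection{Uniform coercivity}

\begin{defn}
A closed $\Gamma$-invariant subspace $\G$ of the square-integrable normal fields
is \emph{stable} if $Q_\infty(u)>0$ for every smooth $u\in\G\setminus\{0\}$ with
$\Lambda u=0$ $\mu_\infty$-almost everywhere.
\end{defn}

Distances to $\G$ are measured in $\|\cdot\|_2$, and $s_+:=\max\{s,0\}$.

\begin{lem}\label{lem:coer}
If $\G$ is stable, there are $c,\lambda,q_1>0$ such that for $q_1\le q<\infty$ and
all $u$,
\[
Q_q(u)+\lambda\int(\Lambda u)_+^2\,d\mu_q+\lambda\dist(u,\G)^2\ge c\,[u]_q^2 .
\]
\end{lem}

\begin{proof}
By approximation in $C^{1,\alpha/2}$ it suffices to treat smooth $u$. If the claim
fails, there are $q_i\ge i$ and smooth $v_i$ with $[v_i]_{q_i}=1$ and
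\begin{equation}\label{eq:contra}
Q_{q_i}(v_i)+i\int(\Lambda v_i)_+^2\,d\mu_{q_i}+i\dist(v_i,\G)^2\le1/i .
\end{equation}
We may assume that $v_i\to v$ in $L^2$. The first term in \eqref{eq:contra} is
bounded below by Lemma~\ref{lem:est}(iii). So $v\in\G$ and
$\int(\Lambda v_i)_+^2d\mu_{q_i}\to0$. Since $\Lambda v_i$ has mean zero,
\begin{equation}\label{eq:L1}
\int|\Lambda v_i|\,d\mu_{q_i}\to0 .
\end{equation}

Let $\Pi_\ell$ be the projection of the normal fields onto the first $\ell$
isotypic components under $\Gamma$. As $\Gamma$ is transitive, $\Pi_\ell$ has
finite rank and its range consists of smooth fields. It has the form
$\Pi_\ell u=\int_\Gamma\chi_\ell(g)\,g\cdot u\,dg$ with $\chi_\ell$ smooth and
$\chi_\ell(g^{-1})=\chi_\ell(g)$. Hence it preserves $\G$, and it is self-adjoint
for each of the invariant forms $Q_q$ and $[\cdot]_q^2$. Also $\Pi_\ell v\to v$ in
$L^2$.

For fixed $\ell$ we have $\Pi_\ell v_i\to\Pi_\ell v$ smoothly, and
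\[
\int|\Lambda\Pi_\ell v_i|\,d\mu_{q_i}
\le\sup|\chi_\ell|\int|\Lambda v_i|\,d\mu_{q_i}.
\]
By \eqref{eq:L1} and Lemma~\ref{lem:mu}, $\Lambda\Pi_\ell v=0$ $\mu_\infty$-almost
everywhere. Stability applies to each isotypic component of $v$. It shows that
$Q_\infty(\Pi_\ell v)$ is nondecreasing in $\ell$, and eventually positive unless
$v=0$.

Next we control the remainder. We have $[v_i-\Pi_\ell v_i]_{q_i}\le1$. Apply
Lemma~\ref{lem:est}(iv) to $v_i-\Pi_\ell v_i$. Let first $i\to\infty$, then
$\ell\to\infty$, then $\delta\to0$. By Lemma~\ref{lem:est}(v) this gives
\[
\eps_\ell:=\limsup_{i\to\infty}\|v_i-\Pi_\ell v_i\|_{H^1}^2\to0
\qquad\text{as }\ell\to\infty .
\]
By \eqref{eq:contra}, orthogonality and Lemma~\ref{lem:est}(iii),
\[
1/i\ge Q_{q_i}(\Pi_\ell v_i)+\tfrac12[v_i-\Pi_\ell v_i]_{q_i}^2
-C\|v_i-\Pi_\ell v_i\|_{H^1}^2 .
\]
Hence $Q_\infty(\Pi_\ell v)\le C\eps_\ell$ for all $\ell$, which forces $v=0$. But
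then $\Pi_\ell v_i\to0$ smoothly, and the same inequality gives
$\frac12\le C\eps_\ell$ for all $\ell$. This is a contradiction.
\end{proof}

\begin{prop}[Uniform local minimality]\label{prop:local}
If $\G$ is stable, there are $\eps>0$ and $q_2<\infty$ such that
$\T_q(M_u)>\T_q(M)$ whenever
\[
q\ge q_2,\qquad0<\|u\|_{C^1}\le\eps,\qquad\dist(u,\G)\le\eps\|u\|_2 .
\]
\end{prop}

\begin{proof}
Put $p:=q/2\ge2$, $\Theta:=J(x)J(y)/\bar J^2$ and $\Phi:=\Psi_u\Theta^{1/p}$. By
the definition of $\mu_q$,
\[
\big(\T_q(M_u)/\T_q(M)\big)^p=\int\Phi^p\,d\mu_q .
\]
Suppose this is at most $1$. For $s\ge0$ we have
$s^p\ge1+p(s-1)+\frac{p(p-1)}2(s-1)_+^2$. Let $c,\lambda,q_1$ be as in
Lemma~\ref{lem:coer}, and assume $q\ge q_1$ and $p\ge4\lambda+1$. Then
\begin{equation}\label{eq:conv}
\int(\Phi-1)\,d\mu_q+2\lambda\int(\Phi-1)_+^2\,d\mu_q\le0 .
\end{equation}

By \eqref{eq:ku}, $\Phi=A_0+A_1(G)+A_2(G,G)$ is a quadratic polynomial in $G$ with
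$A_2\ge0$. Its coefficients are smooth functions of $b$, $Du(x)$, $\bar J$ and
$\Theta^{1/p}$, with derivatives bounded uniformly in $(x,y)$. Furthermore
\[
\Theta^{1/p}=1+\Theta_1/p+O(\Xi_0^2/p),\qquad
\Theta_1:=J_1(x)+J_1(y)-2\bar J_1,\qquad\int\Theta_1\,d\mu_q=0 .
\]
Let $\eta:=\eps+1/q$, and recall that $\Xi_0\le C\eps$. Expand $A_0$, $A_1$, $A_2$
to second, first and zeroth order, respectively. This gives
\begin{equation}\label{eq:T1}
|\Phi-1-\Lambda u-\mathcal Qu-\Theta_1/p|\le C\eta\,\Xi^2 .
\end{equation}
If instead we drop $A_2$, and expand $A_0$ and $A_1$ to one order less, we get
\begin{equation}\label{eq:T2}
\Phi-1\ge\Lambda u-C\eta\,\Xi .
\end{equation}
Neither estimate requires a bound on $G$.

By \eqref{eq:T2}, $(\Lambda u)_+^2\le2(\Phi-1)_+^2+C\eta^2\Xi^2$. Insert this and
\eqref{eq:T1} into \eqref{eq:conv}. With Lemma~\ref{lem:est}(i),(ii) and
Lemma~\ref{lem:coer} we obtain
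\[
0\ge Q_q(u)+\lambda\int(\Lambda u)_+^2\,d\mu_q-C(1+\lambda)\eta\,[u]_q^2
\ge\big(c-\lambda\eps^2-C(1+\lambda)\eta\big)[u]_q^2 .
\]
For small $\eps$ and large $q$ this contradicts $u\ne0$.
\end{proof}

\section{Sharp inequalities for the tangent-point energies}\label{sec:main}

\subsection{The limiting quadratic form}

Let $\gamma$ be a unit-speed circle of $M$. Put $e:=\gamma'$ and $N:=-\gamma''$,
and let $f$ be a unit tangent vector of $M$ orthogonal to $e$. Since $N$ is normal
to $M$, the vector $f$ is orthogonal to the plane of $\gamma$. Along $\gamma$ a
smooth normal field splits as
\[
u=wN+z,\qquad z\text{ orthogonal to the plane of }\gamma .
\]
For the pair $(\gamma(0),\gamma(t))$ we have $r=2\sin\frac t2$, $\xi=e\sin t$ and
$\mathbf k=-N$. Here and below, functions without an argument are evaluated at
$0$. We write
\[
b_z:=\frac{z(t)-z}r,\qquad G_z:=\frac{2\,(z(t)-z-z'\sin t)}{r^2},\qquad
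Z:=\langle G_z,f\rangle-\langle D_fu,N\rangle .
\]

\begin{lem}\label{lem:Q}
Let $u$ be smooth, with $\int_M\langle u,x\rangle=0$ and $\Lambda u=0$
$\mu_\infty$-almost everywhere. Then
\begin{equation}\label{eq:ker}
w''+w=0\qquad\text{along every circle of }M .
\end{equation}
If $M$ is $\bV$ or $\bE$, then moreover
\begin{equation}\label{eq:Q}
Q_\infty(u)=\int\Big(|z'|^2+|G_z|^2-2|b_z|^2+w^2-4\langle z',f\rangle^2-Z^2\Big)
\,d\mu_\infty .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:sym}, $\mathbf H$ is a multiple of $x$, so $\bar J_1=0$. By
continuity, $\Lambda u$ vanishes at all pairs on a circle. As $t\to0$, formula
\eqref{eq:LQ} gives
\[
\Lambda u\to-2\langle N,u''\rangle-4\langle e,u'\rangle=-2(w''+w).
\]
This proves \eqref{eq:ker}.

Identify the plane of $\gamma$ with $\C$ so that $N(t)=e^{it}$. By \eqref{eq:ker},
$w(t)N(t)$ equals $\frac12(w-iw')e^{2it}$ up to a constant. With $s_0:=w+w(t)$ and
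$s_1:=w'+w'(t)$ it follows that
\[
G=-s_0N+s_1e+G_z,\qquad\langle\omega,b\rangle=\tfrac12s_0,\qquad
|b|^2=\tfrac14(s_0^2+s_1^2)+|b_z|^2 .
\]
The tangent plane of $M_{\eps u}$ is spanned by $e+\eps u'$ and $f+\eps D_fu$. Up
to $O(\eps^2)$, the scalar products of these vectors with $-N+\eps G$ are
$\eps w'(t)$ and $\eps Z$. Hence, up to $O(\eps^3)$,
\begin{align*}
k_{\eps u}^2
&=\frac{1+2\eps s_0+\eps^2\big(|G|^2-w'(t)^2-Z^2\big)}{(1+\eps s_0+\eps^2|b|^2)^2}\\
&=1+\eps^2\Big(\tfrac12(s_1^2-s_0^2)-w'(t)^2+|G_z|^2-2|b_z|^2-Z^2\Big).
\end{align*}
Average over the initial point on the circle. By \eqref{eq:ker}, $s_0^2$ and
$s_1^2$ have the same mean, and so do $w'^2$ and $w^2$.

It remains to add $\bar J_2$. The symmetric map $S=P_xDu$ has entries $S_{ee}=w$
and $S_{ef}=\langle z',f\rangle$. Average over all directions $e$ at $x$, or over
three directions at mutual angles $120^\circ$. In both cases $\det S$ is the mean
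of $S_{ee}^2-3S_{ef}^2$, and $\frac12|P_x^\perp Du|^2$ is the mean of
$|P_x^\perp u'|^2=w'^2+|z'|^2-S_{ef}^2$. So $\bar J_2$ is the mean of
$2w^2+|z'|^2-4\langle z',f\rangle^2$, and \eqref{eq:Q} follows.
\end{proof}

Write $z(t)=\sum z_me^{imt}$ along a circle, and average over the initial point
and over $t$. The first three terms in \eqref{eq:Q} then contribute
$\sum\beta_{|m|}|z_m|^2$, where
\begin{equation}\label{eq:beta}
\beta_m:=m^2+\int_0^{2\pi}\Big(\frac{4|e^{imt}-1-im\sin t|^2}{r^4}
-\frac{2|e^{imt}-1|^2}{r^2}\Big)\varrho(t)\,dt .
\end{equation}
By Lemma~\ref{lem:beta}, $\beta_0=\beta_1=0$ and $\beta_m>0$ for $m\ge2$. For $\bE$
we have $\beta_m=\frac43(m^3-m)$.

\subsection{Stable subspaces}

For $\bV$ and $\bE$, let $\Sim$ be the space of normal parts along $M$ of the
infinitesimal similarities of $\R^n$. For $\bC$ we use only the infinitesimal
rotations about the origin. The normal part of an infinitesimal isometry $Y$
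satisfies \eqref{eq:ker}, because $w(t)=\langle Y(o),N(t)\rangle$, where $o$ is the
centre of the circle.

\begin{lem}\label{lem:C}
For $M=\bC$, the space $\G:=\{u:\langle u,x\rangle\equiv0,\ u\perp\Sim\}$ is stable.
\end{lem}

\begin{proof}
A normal field with $\langle u,x\rangle\equiv0$ has the form
$v\,(e^{i\theta_1},-e^{i\theta_2})$. It satisfies \eqref{eq:ker} exactly when $v$
lies in the four-dimensional span of the functions $e^{\pm i\theta_1\pm i\theta_2}$.
These fields include $\Sim$, and $\dim\Sim=6-2=4$. So the only solution of
\eqref{eq:ker} in $\G$ is zero.
\end{proof}

For $\bV$ and $\bE$, split $u=u^{\rm in}+u^{\rm out}$ into its parts in the linear
span of $M$ and orthogonal to it. Both $\Sim$ and the form \eqref{eq:Q} split
accordingly. The space $\Sim^{\rm out}$ consists of the fields $u^{\rm out}$ with
affine components. We claim that
\begin{equation}\label{eq:out}
Q_\infty(u^{\rm out})>0\qquad\text{unless }u^{\rm out}\in\Sim^{\rm out}.
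\end{equation}
Indeed, only the first three terms of \eqref{eq:Q} are present. So the form is
nonnegative, and it vanishes only if $z_m=0$ for $|m|\ge2$ along every circle. On
$\bE$ this says that the components are affine. On $\bV$, lift a component to
$\mathbb S^2$ and extend it to $\R^3$ homogeneously of degree two. The extension is
a quadratic form on each plane through the origin. It therefore obeys the
parallelogram law and is a quadratic form on $\R^3$. Quadratic forms in $a$ are
affine functions on $\bV$, which proves \eqref{eq:out}.

\begin{lem}\label{lem:V}
For $M=\bV$, the space $\G:=\Sim^\perp$ is stable.
\end{lem}

\begin{proof}
By \eqref{eq:out} it suffices to show that every smooth solution $u=u^{\rm in}$ of
\eqref{eq:ker} belongs to $\Sim$. The infinitesimal isometries of $\R^5$ provide
$15-3=12$ independent solutions. We show that there are no more.

A frame $(a,a',a'')\in SO(3)$ determines the circle of $\bV$ that comes from
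$a\cos\frac t2+a'\sin\frac t2$. It has $N=(aa^T-a'a'^T)/\sqrt2$. For fixed $a$
these vectors span the normal space in $\R^5$. So $u$ is determined by the function
$w=\langle u,N\rangle$ on $SO(3)$. Under rotation of the frame about its first
axis, $w$ contains only the weights $0,\pm2$. By \eqref{eq:ker}, under rotation
about its third axis it contains only the weights $\pm2$.

By the Peter--Weyl theorem such functions form a space of dimension
$\sum_\ell(2\ell+1)\dim U_\ell$. Here $U_\ell$ consists of the homogeneous harmonic
polynomials $\phi(X_1,X_2,X_3)$ of degree $\ell$ that satisfy the same two weight
conditions. Clearly $U_0=U_1=0$. For $\ell=2,3$ the second condition leaves two
dimensions. Invariance under the half-turn about the first axis then leaves only
the multiples of $X_1^2-X_2^2$ and of $X_1X_2X_3$, respectively.

Let $\ell\ge4$. Write $\phi=\phi_{-2}+\phi_0+\phi_2$ by weights about the first
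axis, and let $L_\pm$ be the corresponding ladder operators. The second condition
reads $\frac14(L_++L_-)^2\phi=4\phi$. Its components of weight $\pm4$ give
$L_\pm^2\phi_{\pm2}=0$, so $\phi_{\pm2}=0$. Its component of weight $2$ then gives
$L_+^2\phi_0=0$, so $\phi_0=0$. The total dimension is therefore at most $5+7=12$.
\end{proof}

Now let $M=\bE$. Let $\nu_j\in\C^3$ have $e^{i\theta_j}$ as its $j$-th entry and
zeros elsewhere, and put $\tau_j:=i\nu_j$. Every normal field with values in $\C^3$
has the form
\[
u^{\rm in}=\sum_jv_j\nu_j+\frac\varphi{\sqrt2}\sum_j\tau_j .
\]
Along the orbits of $\partial_j$ the function $w$ is
$w_j:=(v_{j+1}+v_{j+2})/\sqrt2$. We use $w_1,w_2,w_3,\varphi$ as coordinates. A
frequency is of the \emph{first kind} if it is a permutation of $(1,-1,0)$. It is
of the \emph{second kind} if it is a permutation of $\pm(1,-2,1)$.

Let $\G$ consist of the fields with $u^{\rm out}\perp\Sim^{\rm out}$ for which the
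following Fourier coefficients vanish:
\begin{enumerate}[(G1)]
\item those of $w_1+w_2+w_3$ and of $\varphi$ at frequency zero;
\item at each frequency of the first kind, those of the two $w_j$ with $|m_j|=1$;
\item at each frequency of the second kind, that of $\varphi$.
\end{enumerate}

\begin{lem}\label{lem:E}
For $M=\bE$, this space $\G$ is a stable complement of $\Sim$.
\end{lem}

\begin{proof}
The conditions are $\Gamma$-invariant. To see that $\G$ is a complement, we sort
$\Sim^{\rm in}$ by frequency. Dilations and diagonal rotations give the fields $x$
and $ix$, at frequency zero. At the frequencies of $e^{\pm i\theta_3}$, translations
in the third coordinate give $w_1=w_2\ne0$, and the rotations
$(\alpha\bar x_2,-\alpha\bar x_1,0)$ give $w_1=-w_2\ne0$. At the frequencies of
$e^{\pm i(\theta_1-\theta_3)}$, which are of the second kind, the rotations
$(\alpha x_3,0,-\bar\alpha x_1)$ give $\varphi\ne0$. With their permutations these
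fields span all infinitesimal similarities of $\R^6$. So the coefficients in
(G1)--(G3) are coordinates on $\Sim^{\rm in}$.

Let $u\in\G$ be smooth with $\Lambda u=0$ $\mu_\infty$-almost everywhere.
Lemma~\ref{lem:Q} applies by (G1). By \eqref{eq:out} we may assume
$u=u^{\rm in}$. The form \eqref{eq:Q} is invariant under translations in $\theta$,
so it is a sum over frequencies. Fix one frequency. From now on $w_j$ and $-i\psi$
denote the Fourier coefficients of $w_j$ and $\varphi$. By \eqref{eq:ker},
\begin{equation}\label{eq:wj}
w_j=0\qquad\text{unless }|m_j|=1 .
\end{equation}
The frequency contributes $\frac13(R_1+R_2+R_3)$, where $R_j$ comes from the orbits
of $\partial_j$. Put
\[
d_j:=w_{j+2}-w_{j+1},\qquad c_j:=w_{j+1}+w_{j+2}-w_j,\qquad l_j:=m_{j+1}-m_{j+2}.
\]

\emph{Step 1: computation of $R_j$.}
Take $j=3$, drop the index, and write $\zeta=e^{it}$. The vectors
$B_1:=(\nu_1-\nu_2)/\sqrt2$ and $B_2:=(\tau_1+\tau_2)/\sqrt2$ satisfy $B_1'=B_2$ and
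$B_2'=-B_1$. The vectors $\nu_3$ and $\tau_3$ are constant along the circle. Also
\[
f=\frac{B_2-\sqrt2\,\tau_3}{\sqrt3},\qquad
D_f=\frac{\partial_1-\partial_2}{\sqrt3},\qquad D_fN=\frac{B_2}{\sqrt3}.
\]
In the complexification of $\R^6$, and up to a constant phase,
\[
z(t)=\zeta^m\Big(d\,B_1(t)-i\psi B_2(t)+\frac{c\,\nu_3-i\psi\,\tau_3}{\sqrt2}\Big).
\]
Consequently
\[
|z_{m\pm1}|^2=\tfrac12|d\pm\psi|^2,\qquad|z_m|^2=\tfrac12(|c|^2+|\psi|^2).
\]
With the scalar product extended bilinearly, we also have
\[
\sqrt3\,\langle z(t),f\rangle=\zeta^m\big(d\sin t+i\psi(1-\cos t)\big),\qquad
\sqrt3\,\langle D_fu,N\rangle=i(lw+\psi).
\]
Hence $\langle z',f\rangle=d/\sqrt3$. Since $2r^{-2}\sin t=i(\zeta+1)/(\zeta-1)$,
\[
Z=\frac i{\sqrt3}\Big(d\,\frac{(\zeta+1)(\zeta^m-1)}{\zeta-1}+\psi(\zeta^m-1)-lw\Big).
\]
For $m\ge1$ the fraction equals $1+2\zeta+\dots+2\zeta^{m-1}+\zeta^m$. Replacing $m$
by $-m$ conjugates it and changes its sign.

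Recall that $t$ is uniformly distributed. If $m_j=0$, then $w_j=0$ and
$R_j=-\frac43|d_j|^2$. If $a:=|m_j|\ge1$, put
$\delta_j:=\operatorname{sgn}(m_j)\,d_j$. Parseval's identity then gives
\begin{equation}\label{eq:R}
\begin{split}
R_j={}&\Big(\frac{\beta_{a+1}}2-\frac13\Big)|\delta_j+\psi|^2
+\frac{\beta_{a-1}}2|\delta_j-\psi|^2+\frac{\beta_a}2\big(|c_j|^2+|\psi|^2\big)\\
&+|w_j|^2-\frac{4a}3|\delta_j|^2-\frac13|\delta_j-\psi-l_jw_j|^2 .
\end{split}
\end{equation}

\emph{Step 2: positivity.}
Recall that $\beta_0=\beta_1=0$, $\beta_2=8$ and $\beta_3=32$. At frequency zero all
coefficients vanish, by \eqref{eq:wj} and (G1). The group $\Gamma$ permutes the
$m_j$ and changes their common sign, so three cases remain.

(a) \emph{The frequency is nonzero, and either no $|m_j|$ equals $1$ or it is of the
first kind.} All $w_j$ vanish, by \eqref{eq:wj} and (G2). Thus $R_j=0$ if $m_j=0$,
and $R_j\ge\frac{10}3|\psi|^2$ otherwise.

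(b) \emph{The frequency is $(1,-2,1)$.} Here $w_2=0$, and $\psi=0$ by (G3). Formula
\eqref{eq:R} gives
\begin{align*}
R_1&=|w_1|^2+\tfrac73|w_3|^2-\tfrac13|w_3+3w_1|^2,\\
R_2&=\tfrac{38}3|w_1-w_3|^2+4|w_1+w_3|^2,\\
R_3&=|w_3|^2+\tfrac73|w_1|^2-\tfrac13|w_1+3w_3|^2 .
\end{align*}
The sum is $\frac{41}3|w_1-w_3|^2+3|w_1+w_3|^2$.

(c) \emph{The frequency is $(m,-m-1,1)$ with $m\ge2$.} Now $w_1=w_2=\delta_3=0$ and
$\delta_1=\delta_2=c_1=c_2=w_3$. First,
\[
R_3=|w_3|^2+\tfrac{11}3|\psi|^2-\tfrac13|\psi+(2m+1)w_3|^2
\ge-\tfrac23(2m+1)^2|w_3|^2 .
\]
For $j=1,2$ we use $\beta_{a+1}\ge\beta_{a-1}$ and the parallelogram law:
\begin{align*}
R_j&\ge\Big(\beta_{a-1}+\frac{\beta_a}2-\frac23-\frac{4a}3\Big)(|w_3|^2+|\psi|^2)\\
&=\Big(2a^2(a-2)+\frac23(a-1)\Big)(|w_3|^2+|\psi|^2).
\end{align*}
So $R_1$ is positive definite. Also $R_2+R_3\ge0$, because
$2(m+1)^2(m-1)>\frac23(2m+1)^2$ for $m\ge2$.

In each case the contribution is positive unless all coefficients vanish.
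\end{proof}

\begin{rmk}\rm
The choice of complement matters, because $Q_\infty$ takes negative values on
$\Sim$. Omitting the tangential part of a rigid motion moves pairs of points off the
set where $k$ is maximal. Thus $Q_\infty$ only bounds the limiting second variation
from below, which is all we need.
\end{rmk}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:C}, \ref{thm:V} and \ref{thm:E}]
Suppose the theorem for $M$ fails. Then there are $q_i\to\infty$ and admissible
surfaces $\Sigma_i$, not similar to $M$, with
$\T_{q_i}(\Sigma_i)\le\T_{q_i}(M)\le|M|$. Normalize them so that $0\in\Sigma_i$ and
$|\Sigma_i|=|M|$. By H\"older's inequality, $\TP_s(\Sigma_i)\le|M|^2$ for
$s\le q_i$.

By Proposition~\ref{prop:cpt}, a subsequence converges in $C^1$ to a closed surface
$\Sigma$ of the same topological type. We have $|\Sigma|=|M|$ and
$\TP_s(\Sigma)\le|M|^2$ for all $s>4$. Letting $s\to\infty$ shows that
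$k_\Sigma\le1$ almost everywhere. By continuity, $\Sigma$ is thick. If $M=\bC$, a
subsequence of the three-spheres containing the $\Sigma_i$ converges to a sphere or
hyperplane containing $\Sigma$. In all cases Proposition~\ref{prop:thick} shows that
$\Sigma$ is congruent to $M$, and we may assume $\Sigma=M$.

If $M=\bC$, the limiting sphere is now $\sqrt2\,\mathbb S^3$. After applying
similarities that tend to the identity, we may assume
$\Sigma_i\subset\sqrt2\,\mathbb S^3$.

We next move $\Sigma_i$ into the position required by Proposition~\ref{prop:local}.
Choose a space $\mathfrak s$ of infinitesimal similarities (rotations, if $M=\bC$)
on which the normal part $Y\mapsto Y^\perp$ is an isomorphism onto $\Sim$. Let
$\pi_\Sim$ be the projection onto $\Sim$ along $\G$ for $\bV$ and $\bE$, and the
orthogonal projection for $\bC$.

For small $Y\in\mathfrak s$ and large $i$, we have $\exp(Y)\Sigma_i=M_{u_{i,Y}}$
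with a normal field $u_{i,Y}$ of class $C^{1,1/5}$. The continuous maps
$Y\mapsto\pi_\Sim u_{i,Y}$ converge uniformly to the corresponding map for $M$
itself, which is $Y^\perp+O(|Y|^2)$. By Brouwer degree they have zeros $Y_i\to0$.
The fields $u_i:=u_{i,Y_i}$ tend to zero in $C^1$. They are nonzero, because
$\Sigma_i$ is not similar to $M$.

For $\bV$ and $\bE$ we have $u_i\in\G$. For $\bC$, the equation $|x+u_i|^2=2$ gives
$\langle u_i,x\rangle=-\frac12|u_i|^2$. Since
$u_i-\frac12\langle u_i,x\rangle x\in\G$, it follows that
$\dist(u_i,\G)\le\|u_i\|_{C^0}\|u_i\|_2$.

By Lemmas~\ref{lem:C}--\ref{lem:E}, $\G$ is stable. Proposition~\ref{prop:local}
now gives $\T_{q_i}(\Sigma_i)=\T_{q_i}(M_{u_i})>\T_{q_i}(M)$ for large $i$, a
contradiction.
\end{proof}

\begin{rmk}\label{rmk:six}\rm
The threshold in Theorem~\ref{thm:V} is at least $6$. To see this, let $\bV_v$ be
the image of $\bV$ under inversion in the sphere of radius $2/\sqrt3$ about a point
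$v\in\R^5$ near $0$. Note that $\bV_0=\bV$.

The tangent sphere of $\bV$ at $x$ through $y$ has radius $1$, and its centre $o$
satisfies $|o|^2=\langle o,x\rangle=\langle o,y\rangle=\frac13$. The plane $U$
normal to its affine hull contains $o$. Inversion maps tangent spheres to tangent
spheres. So the transformed curvature and the area element are
\begin{align*}
k_v^2&=\tfrac9{16}\big((|v-o|^2-1)^2+4|P_Uv-o|^2\big)\\
&=1-3\langle v,o\rangle+\tfrac94\langle v,o\rangle^2+\tfrac94|P_Uv|^2
-\tfrac34|v|^2+O(|v|^3),\\
J(x)&=\big(1-\tfrac32\langle v,x\rangle+\tfrac34|v|^2\big)^{-2}.
\end{align*}
We average these using the irreducibility of $\R^5$ under $SO(3)$. Up to
$O(|v|^3)$, the area is $8\pi(1+\frac3{10}|v|^2)$. With respect to the new area,
$k_v^2$ has mean $1-\frac9{10}|v|^2$ and variance $\frac35|v|^2$. Hence
\[
\T_q(\bV_v)=8\pi\Big(1+\tfrac3{20}(q-6)|v|^2\Big)+O(|v|^3).
\]
We do not know whether $q_0=6$ suffices.
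\end{rmk}

\appendix
\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

The first lemma is classical; see \cite{Ho}. We include the proof for the sake of
the borderline case.

\begin{lem}\label{lem:hemi}
A closed curve of length at most $2\pi$ in the unit sphere either lies in an open
hemisphere or consists of two great semicircles.
\end{lem}

\begin{proof}
If the curve contains antipodal points, the second alternative holds. Otherwise let
$p,p'$ divide it into two arcs of equal length. For each point $x$ of the curve, the
spherical distances to $p$ and $p'$ add up to at most $\pi$. So
$\langle x,p+p'\rangle\ge0$.

Equality forces the arc through $x$ to consist of the shortest paths from $x$ to $p$
and $p'$. At all other points of that arc the inequality is strict. So there are at
most two points of equality, and they are not antipodal. Tilting $p+p'$ slightly
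towards their sum gives the pole of an open hemisphere containing the curve.
\end{proof}

\begin{lem}\label{lem:beta}
The numbers \eqref{eq:beta} satisfy $\beta_0=\beta_1=0$. If $\varrho=\frac1{2\pi}$,
then $\beta_m=\frac43(m^3-m)$. If $\varrho=\frac14\sin\frac t2$, then $\beta_m>0$ for
$m\ge2$.
\end{lem}

\begin{proof}
With $\zeta=e^{it}$ we have, for $m\ge0$,
\[
\frac{2(\zeta^m-1-im\sin t)}{r^2}=-m-2\sum_{l=1}^{m-1}(m-l)\zeta^l .
\]
Indeed, both sides agree for $m=0,1$, and both have second difference $-2\zeta^m$ in
$m$. Also $|\zeta^m-1|/r=|1+\zeta+\dots+\zeta^{m-1}|$. This gives $\beta_0=\beta_1=0$.

For $\varrho=\frac1{2\pi}$, Parseval's identity yields
$\beta_m=2m^2+4\sum_{l<m}l^2-2m=\frac43(m^3-m)$.

For $\varrho=\frac14\sin\frac t2$ and $m\ge2$,
\[
\int_0^{2\pi}\frac{|\zeta^m-1|^2}{r^2}\,\varrho\,dt
=\frac12\int_0^\pi\frac{\sin^2ms}{\sin s}\,ds=\sum_{l=1}^m\frac1{2l-1}<m .
\]
Hence $\beta_m>m^2-2m\ge0$.
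\end{proof}

\end{document}
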